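# A Quantum Many-body Problem in Three Dimensions: Off-diagonal Order at All Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the off-diagonal order in the ground state of the three-dimensional Calogero–Sutherland problem for every inverse-square coupling $g=2\Lambda(\Lambda+1)>0$. Up to powers of $\log N$, the one-body density matrix, averaged over nearly microscopic cells, decays with the power $\Lambda/2$ of the distance, and the leading occupation numbers are $N^{\max(1-\Lambda/6,\,0)}$. Thus there is no Bose–Einstein condensate at any coupling, and power-law occupation ends at $g=84$. We also obtain the density down to nearly microscopic scales, including at the edge of the cloud.

---

The models of Calogero [1] and Sutherland [2] are among the few interacting systems with explicit ground states. On the line, these states give the eigenvalue densities of the Gaussian matrix ensembles at three special couplings. Calogero and Marchioro [3] showed that an explicit ground state survives in three dimensions if a three-body force is added. Khare and Ray [4] treated the trapped system in any dimension. In the plane at $g=2$, they used the complex Gaussian ensemble to obtain the density and its correlations. They asked whether long-range order occurs at other couplings and what can be said in three dimensions. They also pointed to the off-diagonal order of the planar state, which Girvin and MacDonald [5] had found, by a screening argument, to be algebraic.

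Algebraic off-diagonal order is well understood on the line [6,7]. In the plane, the related Fisher–Hartwig asymptotics are known for determinantal gases [8]. Much less is known in three dimensions. At $g=4$, the squared ground state is the joint eigenvalue density of three commuting Gaussian Hermitian matrices [9,10], and the macroscopic density is known [9,11]. The local laws for Coulomb and Riesz gases [12,13] concern interactions at least as singular as Coulomb's, so they exclude the logarithm that arises here. We know of no earlier result on the density matrix of this three-dimensional state for any $g>0$.

In this letter we find its decay exponent and its leading eigenvalues for all $g>0$. The exponent is the one that the screening picture of [5] suggests, but we assume neither screening nor a fluid phase.

We begin with the Hamiltonian of [4] in three dimensions,

$$
\mathcal H=-\sum_i\nabla_i^2+g\sum_{i<j}\frac1{r_{ij}^2}+G\sum_{i<j}\sum_{k\ne i,j}\frac{\mathbf r_{ki}\cdot\mathbf r_{kj}}{r_{ki}^2r_{kj}^2}+\omega^2\sum_i r_i^2, \tag{1}
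$$

where $g=2\Lambda(\Lambda+1)$, $G=2\Lambda^2$ and $\Lambda>0$. Its bosonic ground state is [4]

$$
\Psi\propto e^{-\frac\omega2\sum_i r_i^2}\prod_{i<j}r_{ij}^{\Lambda}. \tag{2}
$$

Put $\mathbf r_i=\sqrt{2\Lambda N/3\omega}\;x_i$ and $\beta=2\Lambda$, and normalize $\Psi$ in the variables $X=(x_1,\dots,x_N)$. The probability measure $\mathbb P=\Psi^2dX$ is then proportional to $e^{-\beta H}dX$, with

$$
H=\sum_{i<j}W(x_i-x_j)+N\sum_iV(x_i),\qquad W(x)=-\log|x|,\qquad V(x)=\tfrac13|x|^2. \tag{3}
$$

The frequency has dropped out. Everything below therefore applies, in particular, to the thermodynamic limit $\omega\propto N^{1/3}$.

The limiting density lives on the closed unit ball $\Sigma$ [9,11]:

$$
\mu(x)=\pi^{-2}(1-|x|^2)^{-1/2}. \tag{4}
$$

Let $\zeta=W*\mu+V-\text{const}$, with $\zeta(0)=0$. An angular integration and an integration by parts give, for $|x|=r$,

$$
\int\frac{d\mu(y)}{|x-y|^2}=\frac2{\pi r}\,\mathrm{p.v.}\!\int_{-1}^1\frac{\sqrt{1-s^2}}{r-s}\,ds=2-2\sqrt{(1-r^{-2})_+}.
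$$

Hence $\Delta\zeta=2\sqrt{(1-r^{-2})_+}$, and

$$
\zeta=0\ \text{ on }\Sigma,\qquad \zeta\asymp\min\{(r-1)^{5/2},(r-1)^2\}\ \text{ outside }\Sigma. \tag{5}
$$

The one-body density matrix is

$$
\gamma(x,y)=N\int\Psi(x,Y)\Psi(y,Y)\,dY,\qquad Y=(x_2,\dots,x_N). \tag{6}
$$

Its eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ are the occupation numbers. Condensation means that $\lambda_1$ is of order $N$ [14].

We use the following notation. Let $L=\log N$, $\mu_X=\sum_i\delta_{x_i}$ and $f=\mu_X-N\mu$. Throughout, $N$ is large. Constants may depend on $\Lambda$ and on fixed parameters, but not on $N$ or on positions. The symbol $L^{O(1)}$ denotes a factor between $L^{-C}$ and $L^C$.

The depth of $z\in\Sigma$ is $t(z)=1-|z|$. For a ball $B=B(z,R)$ with $z\in\Sigma$, put

$$
n_B=NR^3\,(R+t(z))^{-1/2}, \tag{7}
$$

which is comparable to $N\mu(B)$ when $R\le1$. We write $\rho B=B(z,\rho R)$. A function $\chi$ has *size $M$ on $B$* if it is supported in $2B$ and $|\nabla^j\chi|\le MR^{-j}$ for $0\le j\le4$.

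The local particle spacing is $\ell(z)=N^{-1/3}t(z)^{1/6}$. A *cell* is a ball $B(z,R)$ with

$$
R=L^{10}\ell(z),\qquad t(z)\ge t_0:=L^{30}N^{-2/5}.
$$

A cell has $n_B\asymp L^{30}$ and $R\le L^{-15}t(z)$.

**Theorem 1.** *Fix $K\geq 10$. With probability at least $1-N^{-K}$, all particles lie in $|x|<1+t_0$, and*

$$
\Big|\int\chi\,df\Big|\le C\Big[L^2+L\sqrt{n_B}\,\Big(\frac R{R+t(z)}\Big)^{3/2}\Big] \tag{8}
$$

*for every ball $B=B(z,R)$ with $z\in\Sigma$ and $n_B\ge L^3$, and every $\chi$ of size $1$ on $B$.*

**Theorem 2.** *For any cells $B=B(z,R)$ and $B'=B(z',R')$ with $\delta:=|z-z'|\ge2(R+R')$,*

$$
\frac1{\sqrt{|B||B'|}}\int_B\int_{B'}\gamma(x,y)\,dy\,dx=L^{O(1)}\Big(\frac{\sqrt{RR'}}{\delta}\Big)^{\Lambda/2}. \tag{9}
$$

**Theorem 3.** *For each fixed $k\ge1$,*

$$
\lambda_k=L^{O(1)}\,N^{\max(1-\Lambda/6,\;0)}. \tag{10}
$$

We derive the density first and then use it to study $\gamma$.

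The starting point is that each particle sits nearly at the minimum of the potential created by the others. Single-particle comparisons of this kind are familiar for Coulomb gases [15]. There they are combined with Newton's theorem or the maximum principle, which we shall replace by an energy inequality.

Let $m\ge0$ be a fixed smooth radial probability density, rescaled to have support in $|x|\le\epsilon=N^{-2}$. Put $\tilde\mu_X=\mu_X*m$ and

$$
c_*=\min(W*\tilde\mu_X+NV),\qquad h=W*\mu_X+NV-c_*,\qquad h_i=h-W(\cdot-x_i).
$$

A *tilt* of $\mathbb P$ is its normalized reweighting by $\exp\sum_i\Theta(x_i)$, where $\sup|\Theta|\le C_1L$ for a fixed $C_1$.

**Lemma 1.** *For $C_0$ large enough, the event*

$$
\Omega=\{\,|x_i|\le N\text{ and }h_i(x_i)\le C_0L\text{ for all }i\,\}
$$

*has probability at least $1-N^{-K}$ under every tilt.*

*Proof.* By homogeneity, $\frac{\beta N}3\sum|x_i|^2$ has a gamma distribution under $\mathbb P$, with shape parameter $O(N^2)$. So $\max|x_i|>N$ has probability at most $e^{-N^3/C}$. A tilt changes probabilities by a factor at most $e^{CNL}$.

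The function $Q_i=h_i+c_*$ does not depend on $x_i$. Given the other particles, $x_i$ has density proportional to $e^{-\beta Q_i+\Theta}$. Let $c_i=\min(Q_i*m)$. Jensen's inequality gives

$$
\int e^{-\beta Q_i}\ge C^{-1}\epsilon^3e^{-\beta c_i}.
$$

Thus the event $\{|x_i|\le N,\ Q_i(x_i)>c_i+AL\}$ has probability at most $N^{C-\beta A}$.

When all $|x_j|\le N$, the minimum defining $c_*$ is attained in $|y|\le N$, where $(W*m)(y-x_i)\ge-CL$. Evaluating $Q_i*m$ there gives $c_i\le c_*+CL$. Take $A$ large and sum over $i$. ∎

Until stated otherwise we work with a fixed configuration in $\Omega$. Let $P=(-\Delta)^{3/2}$. It satisfies $PW=2\pi^2\delta_0$, and off the diagonal its kernel is a constant times $|x-y|^{-6}$. Define

$$
u=W*\tilde\mu_X+NV-c_*\ge0,\qquad v=u-N\zeta=W*(\tilde\mu_X-N\mu)+c',
$$

where $c'$ is constant in space. Then $Pv=2\pi^2(\tilde\mu_X-N\mu)$, and $v=u\ge0$ on $\Sigma$.

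Since $W$ is superharmonic, $(u*m)(x_i)\le h_i(x_i)+CL\le CL$. For smooth $0\le\chi\le1$ we therefore have

$$
\frac{\langle\chi v,Pv\rangle}{2\pi^2}+N\!\int\!\chi\zeta\,d\tilde\mu_X+N\!\int\!\chi v\,d\mu=\int\!\chi u\,d\tilde\mu_X\le CL\,\#\{i:\operatorname{dist}(x_i,\operatorname{supp}\chi)\le\epsilon\}. \tag{11}
$$

The second and third terms on the left are nonnegative.

Fix a smooth cutoff $0\le\eta\le1$, equal to $1$ for $|\xi|\le1$ and supported in $|\xi|\le2$, and let $\eta_\rho=\eta(\cdot/\rho)$. Write $\|\cdot\|_s$ for the $H^s$ norm, and put

$$
[w]^2=\langle w,Pw\rangle,\qquad \tau(w)=\int\frac{|w(\xi)|}{(1+|\xi|)^6}\,d\xi.
$$

The pairing $\langle w,Pw'\rangle$ is invariant under dilations. For $B=B(z,R)$, let $v_B(\xi)=v(z+R\xi)$, $e(B)=\|\eta v_B\|_{3/2}$ and $\tau(B)=\tau(v_B)$. Summing over dyadic shells,

$$
\tau(B)\le C\sum_{k\ge0}\frac{8^{-k}}{|2^kB|}\int_{2^kB}|v|\le C\sum_{k\ge0}8^{-k}e(2^kB). \tag{12}
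$$

If $\chi$ has size $M$ on $B$, then $P$ applied to the rescaled $\chi$ is bounded by $CM(1+|\xi|)^{-6}$. Replacing $\mu_X$ by $\tilde\mu_X$ costs at most $MN\epsilon/R$. Hence, for $R\ge1/N$,

$$
\Big|\int\chi\,df\Big|\le CM(1+\tau(B)). \tag{13}
$$

We also need

$$
\langle\eta^2w,Pw\rangle\ge[\eta w]^2-C\|\eta w\|_{3/2}\big(\|\eta_4w\|_{1/2}+\tau(w)\big). \tag{14}
$$

To see this, write $\eta Pw=P(\eta w)-[P,\eta]w$. The commutator maps $H^{1/2}$ boundedly to $H^{-3/2}$, because its Fourier kernel is $\hat\eta(k-k')(|k|^3-|k'|^3)$ up to a constant. This handles $\eta_4w$. On $(1-\eta_4)w$ the commutator acts as $-\eta P$, and the result is bounded pointwise by $C\tau(w)$.

The edge of the cloud requires a Liouville theorem.

**Lemma 2.** *Suppose that $w\in H^{3/2}_{\rm loc}(\mathbb R^3)$ and $\|\eta\,w(\rho\,\cdot)\|_{3/2}\le C\rho^{5/4}$ for $\rho\ge1$. If $w=0$ on one side of a plane and $Pw=0$ on the other, then $w=0$.*

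*Proof.* We may assume that $w=0$ for $\xi_3<0$. For $b\in\mathbb R^3$ with $b_3<0$, let $\Gamma(\xi)=(\xi_3)_+^{3/2}|\xi-b|^{-3}$. We claim that

$$
P\Gamma=c_b|\xi-b|^{-6}\quad\text{for }\xi_3>0,\qquad c_b>0.
$$

The function $\Gamma_0(y)=(1-|y|^2)_+^{3/2}$ satisfies $P\Gamma_0=24$ in the unit ball, an instance of Getoor's formula [16]. Indeed, $rP\Gamma_0=|\partial_r|^3(r\Gamma_0)$, and the Hilbert transform of $(r\Gamma_0)'=(1-4r^2)\sqrt{1-r^2}$ is $3r-4r^3$ on $(-1,1)$.

An inversion about $b$, followed by a similarity, gives a Möbius map $M$ of the upper half-space onto the unit ball. It satisfies $\Gamma_0\circ M\propto\Gamma$ and $|M'|\propto|\xi-b|^{-2}$. The identity $|M\xi-M\xi'|^2=|M'(\xi)||M'(\xi')||\xi-\xi'|^2$ implies $P(\Gamma_0\circ M)=|M'|^3(P\Gamma_0)\circ M$. This proves the claim.

Both $\eta_\rho\Gamma$ and $\eta_\rho w$ are $H^{3/2}$ limits of test functions in the open upper half-space, by translation and mollification. Hence

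$$
-c_b\int\frac{\eta_\rho w}{|\xi-b|^{6}}=\langle Pw,\eta_\rho\Gamma\rangle-\langle P\Gamma,\eta_\rho w\rangle=\big\langle w(\rho\,\cdot),[P,\eta]\,\Gamma(\rho\,\cdot)\big\rangle.
$$

The functions $\rho^{3/2}\Gamma(\rho\,\cdot)$ are bounded by $C|\xi|^{-3/2}$ and are uniformly in $H^{3/2}$ on each fixed annulus. Split them smoothly into parts supported in $|\xi|\le\frac12$, in $\frac14\le|\xi|\le8$, and in $|\xi|\ge4$.

On the first and last parts, the commutator gives a function bounded by $C(1+|\xi|)^{-6}$. On the middle part, it gives a distribution that is bounded in $H^{-3/2}$ and has the same decay at infinity. So the right side above is $O(\rho^{5/4-3/2})$. Letting $\rho\to\infty$, we get $\int w|\xi-b|^{-6}=0$ whenever $b_3<0$.

Applying $\Delta_b$ repeatedly gives $\int w|\xi-b|^{-6-2k}=0$ for all $k\ge0$. Polynomial approximation in the bounded variable $|\xi-b|^{-2}$ then gives $\int we^{-|\xi-b|^2}=0$. This Gaussian convolution is real analytic in $b$, so it vanishes everywhere. Thus $w=0$. ∎

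The next proof is a blow-up argument, in the manner of the boundary regularity theory for nonlocal equations [17].

**Lemma 3.** *On $\Omega$, every ball centred in $\Sigma$ with $n_B\ge L^3$ satisfies $e(B)\le L\sqrt{n_B}$.*

*Proof.* Taking $\chi=1$ in (11) gives $[v]^2\le CNL$ and $\int_\Sigma|v|\le CL$. By the Sobolev and Poincaré inequalities, $[v]$ bounds the mean oscillation of $v$ on every ball. Comparing averages along a dyadic chain of balls gives

$$
e(B)\le C\sqrt{NL}\,(1+|\log R|).
$$

The assertion therefore holds strictly when $R\ge L^{-1/10}$.

Suppose that it fails along a sequence $N\to\infty$. Keep the centre $z$ of a failing ball, and enlarge the radius to the largest value at which $e(B)\ge L\sqrt{n_B}$. Then $R\to0$ and $n_B\ge L^3$. The function $w=v_B/(L\sqrt{n_B})$ satisfies $\|\eta w\|_{3/2}=1$ and, for $\rho\ge1$,

$$
\|\eta\,w(\rho\,\cdot)\|_{3/2}^2\le\frac{n_{\rho B}}{n_B}\le\min\big\{\rho^3,\ (1+t(z)/R)^{1/2}\rho^{5/2}\big\}. \tag{15}
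$$

Along a subsequence, $w$ converges to some $w_\infty$ weakly in $H^{3/2}_{\rm loc}$ and strongly in $H^1_{\rm loc}$. It also converges in the norm $\tau$, since (12) and (15) control the tails. The rescaled $\Sigma$ converges to all of $\mathbb R^3$ if $t(z)/R\to\infty$, and to a half-space if $t(z)/R$ has a finite limit.

Fix $\rho\geq1$ and use $\chi(x)=\eta_\rho^2((x-z)/R)$ in (11). By (12), (13) and (15), the right side is at most $C_\rho Ln_B$. By (14) and (15), the first term is at least $-C_\rho L^2n_B$. Consequently

$$
N\int\chi\zeta\,d\tilde\mu_X+N\int\chi v\,d\mu\le C_\rho L^2n_B. \tag{16}
$$

On $\rho B\cap\Sigma$ we have $N\mu\ge n_B/(C_\rho R^3)$. So the integral of $|w|$ over the rescaled set is at most $C_\rho L/\sqrt{n_B}\to0$. Thus $w_\infty$ vanishes on the limit of $\Sigma$.

In the half-space case, (5) gives $N\zeta\ge n_B/C$ on any fixed compact subset of the complementary open half-space. By (16), that set carries $\tilde\mu_X$-mass at most $CL^2$. So $Pw$ has mass at most $CL/\sqrt{n_B}\to0$ there. Lemma 2 now applies, and in both cases $w_\infty=0$.

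Finally, (11) and (14) with $\rho=1$ give

$$
[\eta w]^2\le C/L+C\big(\|\eta_4w\|_{1/2}+\tau(w)\big)\to0.
$$

Also $\|\eta w\|_0\to0$. This contradicts $\|\eta w\|_{3/2}=1$. ∎

*Proof of Theorem 1.* Since $n_{2^kB}\le8^kn_B$, Lemma 3 and (12) give $\tau(B)\le CL\sqrt{n_B}$. The derivation of (16) now applies to every ball in Lemma 3. If $R\le t(z)$, it shows that $|v|$ has average at most $CL^2$ on $B$. In (12), use this bound for $2^kR\le t(z)$ and Lemma 3 for the remaining terms. For every ball in Lemma 3 we obtain

$$
\tau(B)\le C\Big[L^2+L\sqrt{n_B}\,\Big(\frac R{R+t(z)}\Big)^{3/2}\Big]\le CL\sqrt{n_B},\qquad \mu_X(2B)\le Cn_B. \tag{17}
$$

Together with (13), this proves (8).

To locate the particles, we split the logarithm by scales. Fix a smooth, radial, nonnegative, positive definite function $\Phi$, supported in the unit ball, with $\Phi(0)=1$. Put

$$
U_s(x)=\int_0^s\Phi(x/r)\,\frac{dr}r,\qquad W_s=W-U_s,\qquad v_s=W_s*f+c'. \tag{18}
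$$

Then $U_s\ge0$ is supported in $|x|\le s$, and $W_s(x)=W_1(x/s)+\log(1/s)$ is smooth. The function $PW_1$ and its derivatives are $O((1+|x|)^{-6})$. Apart from the replacement of $\mu_X$ by $\tilde\mu_X$, the function $v_s$ equals $v*PW_s/2\pi^2$. So for $s\ge1/N$,

$$
|\nabla^jv_s(x)|\le C_js^{-j}\big(1+\tau(B(x,s))\big). \tag{19}
$$

Since $W\ge W_s$, we also have

$$
h_i(x_i)\ge v_s(x_i)+N\zeta(x_i)-W_s(0)-N(U_s*\mu)(x_i). \tag{20}
$$

Suppose that $x_i$ lies at distance $r\ge t_0$ from $\Sigma$. Take $s=r/2$, so that the last term in (20) vanishes. Apply (17) to the ball of radius $r$ centred at the nearest point of $\Sigma$. Then (19) and (20) give $N\zeta(x_i)\le CL\sqrt{Nr^{5/2}}$, which contradicts (5). ∎

We now turn to $\gamma$. Fix a smooth $\eta_0$, supported in the unit ball, with $\int\eta_0^2=1$. For a ball $B=B(z,R)$, define

$$
\nu_B(x)=R^{-3}\eta_0\big((x-z)/R\big)^2,\qquad \bar h_B=\int h\,d\nu_B.
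$$

The following lemma supplies a particle that is cheap to remove.

**Lemma 4.** *On $\Omega$, every cell $B=B(z,R)$ contains a particle with $h_i(x_i)\ge\bar h_B+\log\ell(z)-C$.*

*Proof.* Write $\ell=\ell(z)$, $s=L^2\ell$ and $n=N\mu(z)R^3\asymp L^{30}$. By (17), all balls centred in $2B$ with radii between $s$ and $R$ have $\tau\le CL^2$. In particular $|\bar h_B|\le CL^2$.

Set $\chi=n\nu_B/(N\mu)=\eta_1^2$, where $\eta_1$ has size $C$ on $B$. Write $v_\ell=v_s+J*f$ with $J=U_s-U_\ell$. The kernel $J$ is positive definite, supported in $|x|\le s$, and bounded by $2\log L$. Hence

$$
\int\chi\,(J*f)\,df=\iint\Big[\eta_1(x)\eta_1(y)+\tfrac12\big(\eta_1(x)-\eta_1(y)\big)^2\Big]J(x-y)\,df\,df\ge-C\,(s/R)^2\,nL^6\log L\ge-Cn.
$$

We dropped the first term, which is nonnegative, and used the counting bound in (17) for the second.

A partition of unity cuts $\chi v_s$ into $O((R/s)^3)$ pieces. By (19), each has size $CL^2$ on a ball of radius $s$. So (13) gives $|\int\chi v_s\,df|\le CL^{28}\le Cn$.

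Next, $U_\ell*\nu_B$ has size $CL^{-30}$ on $B$, so

$$
\int v_\ell\,d\nu_B=\bar h_B-\int(U_\ell*\nu_B)\,df=\bar h_B+O(1).
$$

Combining these estimates,

$$
\sum_i\chi(x_i)v_\ell(x_i)\ge n(\bar h_B-C),\qquad \sum_i\chi(x_i)=n+O(L^2).
$$

Some particle in $B$ therefore has $v_\ell(x_i)\ge\bar h_B-C$. Apply (20) at scale $\ell$, where $NU_\ell*\mu=O(1)$ and $W_\ell(0)=-\log\ell+O(1)$. ∎

Now fix cells $B,B'$ as in Theorem 2, and put

$$
\sigma=\nu_B-\nu_{B'},\qquad \phi=W*\sigma,\qquad F=\beta(\bar h_B-\bar h_{B'})=\beta\sum_i\phi(x_i)+\text{const}. \tag{21}
$$

The constant in (21) is deterministic, and $\sup|\phi|\le CL$. The energy of $\sigma$ is

$$
\mathcal E=\int\phi\,d\sigma=\log\frac{\delta^2}{RR'}+O(1).
$$

For $|q|\le1$, let $\mathbb E_q$ denote expectation under the tilt proportional to $e^{qF}\mathbb P$.

We shall show that $F$ has the exponential moments of a Gaussian of variance $\beta\mathcal E$. The first step is a variance bound. It uses the classical Bogoliubov inequality, as in Mermin's work [18], with a transport field of the kind used for planar Coulomb gases [19].

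**Lemma 5.** *For $|q|\le1$, $\operatorname{Var}_qF\ge\beta\mathcal E-C$.*

*Proof.* For a smooth compactly supported vector field $\psi$, put

$$
\mathcal D=\sum_i\psi(x_i)\cdot\nabla_i,\qquad S=\mathcal D(\beta H-qF)-\sum_i\operatorname{div}\psi(x_i).
$$

Integration by parts gives $\mathbb E_q[\mathcal DZ]=\mathbb E_q[ZS]$. We may take $Z=1$, $F$ or $S$, since $S$ is bounded and its gradient is locally integrable. Take $Z=S$, and use the case $Z=1$ for the field $(\psi\cdot\nabla)\psi$. This gives

$$
\mathbb E_qS^2=\mathbb E_q\Big[\operatorname{Hess}(\beta H-qF)[\psi,\psi]+\sum_i\operatorname{tr}\big(\nabla\psi(x_i)\big)^2\Big].
$$

Expanding $\mathbb E_q(F-\mathbb E_qF-S)^2\ge0$ yields

$$
\operatorname{Var}_qF\ge2\,\mathbb E_q[\mathcal DF]-\mathbb E_qS^2. \tag{22}
$$

To choose $\psi$, join $B'$ to $B$ by a path of balls $B_p=B(z_p,r_p)$. First enlarge $B'$ until its radius is one tenth of its depth. Then move it radially to the origin, keeping that ratio. Finally, run the analogous path for $B$ backwards. Parametrized so that $|\dot z_p|,|\dot r_p|\le r_p$, the path has length $O(L)$. Along it, $t(z_p)\ge10r_p$ and $n_p:=n_{B_p}\ge L^{30}/C$.

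Define

$$
\psi_p=\frac{\nu_{B_p}}{N\mu}\Big(\dot z_p+\frac{\dot r_p}{r_p}(x-z_p)\Big),\qquad \psi=\int\psi_p\,dp. \tag{23}
$$

The field $\psi_p$ is supported in $B_p$ and has size $Cr_p/n_p$ there. Moreover,

$$
\sigma_p:=-\operatorname{div}(N\mu\psi_p)=\partial_p\nu_{B_p},\qquad \int\sigma_p\,dp=\sigma.
$$

Every term on the right of (22) is a double integral over the path. So it suffices to estimate, on $\Omega$, the contribution of two parameter values with error $O(\theta)$, where $\theta=L^{-2}$. Label them $1,2$, with $r_1\le r_2$. Put $s=\theta r_1$ and $s'=\theta r_2$.

We use two facts. If $2B_1$ meets $2B_2$, their depths are comparable, so $n_1/n_2\asymp(r_1/r_2)^3$. Also, by (17), both $\mu_X$ and $N\mu$ give mass at most $Cn_1(r/r_1)^3$ to a ball of radius $r\ge s$ centred in $2B_1$.

For $\mu_1,\mu_2\in\{\mu_X,N\mu\}$, and with $W_0=W$, define

$$
T_a(\mu_1,\mu_2)=-\iint\nabla^2W_a(x-y)[\psi_1(x),\psi_2(y)]\,d\mu_1(x)\,d\mu_2(y).
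$$

Integration by parts gives $T_0(N\mu,N\mu)=\mathcal E_{12}:=\int(W*\sigma_1)\,d\sigma_2$. We claim that

$$
T_s(\mu_X,\mu_X),\quad T_0(\mu_X,N\mu),\quad T_0(N\mu,\mu_X)\quad\text{all equal}\quad\mathcal E_{12}+O(\theta). \tag{24}
$$

There are three comparisons. The first two differences vanish unless $2B_1$ meets $2B_2$.

(a) If one of the measures is $N\mu$, integrate in that variable first. Since $|\nabla^2U_s|\le C|x|^{-2}\mathbf 1_{|x|\le s}$, we get $|T_0-T_s|\le C\theta\,r_2n_1/(r_1n_2)\le C\theta$.

(b) We have $|\nabla^2(W_s-W_{s'})|\le C(s+|x|)^{-2}\mathbf 1_{|x|\le s'}$. Counting in dyadic shells gives, for any choice of the measures,

$$
|T_s-T_{s'}|\le Cr_1\cdot\frac{r_2}{n_2}\cdot\frac{n_1s'}{r_1^3}\le C\theta.
$$

(c) The kernel of $T_{s'}$ has size $C\theta^{-6}/(n_1n_2)$ on $B_1$ as a function of $x$, and on $B_2$ as a function of $y$. By (13) and (17), replacing each $\mu_X$ by $N\mu$ costs at most $C\theta^{-6}L(n_1^{-1/2}+n_2^{-1/2})\le C\theta$.

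These comparisons prove (24).

The contributions to $\mathcal DF$ are $\sum_i\psi_1(x_i)\cdot\nabla(W*\sigma_2)(x_i)=T_0(\mu_X,N\mu)$ and the analogous term with $1$ and $2$ exchanged. Hence $\mathcal DF=\beta\mathcal E+O(1)$ on $\Omega$.

Inside $\Sigma$, the function $W_s*\mu_X+NV$ differs from $v_s-NU_s*\mu$ by a constant. Therefore

$$
\begin{aligned}
\operatorname{Hess}H[\psi_1,\psi_2]={}&\sum_{i<j}\nabla^2U_s(x_i-x_j)\big[\psi_1(x_i)-\psi_1(x_j),\,\psi_2(x_i)-\psi_2(x_j)\big]\\
&+\sum_i\nabla^2(v_s-NU_s*\mu)(x_i)\big[\psi_1(x_i),\psi_2(x_i)\big]+T_s(\mu_X,\mu_X).
\end{aligned} \tag{25}
$$

The two sums vanish unless $2B_1$ meets $2B_2$. The first has at most $C\theta^3n_1^2$ nonzero terms, each bounded by $C/(n_1n_2)$. For the second, on $B_1$ we have

$$
|\nabla^2v_s|\le Cs^{-2}L\sqrt{n_1},\qquad |N\nabla^2(U_s*\mu)|\le C\theta^3n_1/r_1^2.
$$

So the second sum is at most $C(\theta^{-2}Ln_1^{-1/2}+\theta^3)$. Both sums are $O(\theta)$, and $\operatorname{Hess}H[\psi,\psi]=\mathcal E+O(1)$ on $\Omega$.

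The remaining terms are smaller. The trace term contributes at most $C/n_2$. We also have

$$
|\nabla^2\phi(x)|\le C(R+|x-z|)^{-2}+C(R'+|x-z'|)^{-2}.
$$

Dyadic counting with (17) gives $\sum_{x_i\in B_1}|\nabla^2\phi(x_i)|\le Cn_1/r_1^2$, and hence $|\operatorname{Hess}F[\psi_1,\psi_2]|\le C/n_1$.

Off $\Omega$, the quantities $\mathcal DF$, the Hessians and the trace term are all $O(N^2)$. By Lemma 1 their contribution is negligible. Thus $\mathbb E_q[\mathcal DF]$ and $\mathbb E_qS^2$ both equal $\beta\mathcal E+O(1)$, and (22) proves the lemma. ∎

A lower bound on the variance cannot by itself bound exponential moments from above. The missing information comes from $q=\pm1$, where the tilt corresponds to moving one whole particle between the cells. The identity we use is a form of Widom's insertion formula [20].

**Lemma 6.** *Let $\alpha=(3-\beta/2)\log(R/R')$. For $|q|\le1$,*

$$
\log\mathbb E\,e^{qF}=\tfrac12q^2\beta\mathcal E+q\alpha+O(\log L). \tag{26}
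$$

*Proof.* For $q\in\{\frac12,1\}$, put

$$
I_q=\mathbb E\sum_i\mathbf 1_B(x_i)\int_{B'}e^{-q\beta(h_i(y)-h_i(x_i))}\,dy.
$$

The exponential is the $2q$-th power of the ratio of the wave functions after and before $x_i$ is moved to $y$. Hence

$$
I_1=|B|\,\mathbb E\mu_X(B')\le CL^{30}R^3,\qquad I_{1/2}=\int_B\int_{B'}\gamma.
$$

On $\Omega$, keep only the particle given by Lemma 4. For this particle, $\int h_i\,d\nu_{B'}=\bar h_{B'}+\log\delta+O(1)$. Jensen's inequality with respect to $\nu_{B'}$ gives

$$
I_q\ge C^{-1}R'^3\big(\ell(z)/\delta\big)^{q\beta}\,\mathbb E[e^{qF}\mathbf 1_\Omega]\ge L^{-C}R'^3(R/\delta)^{q\beta}\,\mathbb E\,e^{qF}. \tag{27}
$$

The last step uses that $\Omega$ has tilted probability at least $\frac12$.

Let $\kappa(q)=\log\mathbb Ee^{qF}-\frac12q^2\beta\mathcal E-q\alpha$. Taking $q=1$ in (27) gives $\kappa(1)\le C\log L$. Exchanging the cells gives $\kappa(-1)\le C\log L$. Also $\kappa(0)=0$, and $\kappa''\ge-C$ by Lemma 5.

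Convexity of $\kappa(q)+Cq^2$ now gives $\kappa\le C\log L$ on $[-1,1]$. It also gives $\kappa(q)+\kappa(-q)\ge-C$, which supplies the lower bound. ∎

*Proof of Theorem 2.* Substituting (26) into (27) at $q=\frac12$ gives

$$
\int_B\int_{B'}\gamma\ge L^{-C}(RR')^{3/2}\big(RR'/\delta^2\big)^{\beta/8}.
$$

This is the lower bound in (9).

For the upper bound we prove more. Let $B,B'$ be any two cells, and let $A\subset L^{16}B$ and $A'\subset L^{16}B'$ be measurable. We claim that

$$
\|\mathbf 1_A\,\gamma\,\mathbf 1_{A'}\|\le L^C\Big(\frac{RR'}{(\delta+R+R')^2}\Big)^{\Lambda/4}. \tag{28}
$$

By (17) and Lemma 1, the expected number of particles in $A$ or $A'$ is at most $L^C$ under every tilt.

If $\delta\le4L^{16}(R+R')$, this count bounds the norm by $L^C$. That suffices. Indeed, if $R\ge R'$, then $(R/R')^6=t(z)/t(z')\le1+8L^{16}R/R'$, so $R/R'\le L^C$.

Otherwise, start from

$$
\|\mathbf 1_A\gamma\mathbf 1_{A'}\|\le N\int\|\Psi(\cdot,Y)\|_{L^2(A)}\,\|\Psi(\cdot,Y)\|_{L^2(A')}\,dY.
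$$

The quantity $F-\beta\phi(x_1)$ depends only on $Y$. Insert the factors $e^{\pm(F-\beta\phi(x_1))/4}$ and apply the Cauchy–Schwarz inequality:

$$
\|\mathbf 1_A\gamma\mathbf 1_{A'}\|^2\le\mathbb E\Big[e^{F/2}\sum_{x_i\in A}e^{-\beta\phi(x_i)/2}\Big]\;\mathbb E\Big[e^{-F/2}\sum_{x_i\in A'}e^{\beta\phi(x_i)/2}\Big].
$$

On $A$ we have $\phi\ge\log(\delta/R)-C\log L$. On $A'$ we have $-\phi\ge\log(\delta/R')-C\log L$. By (26), the product is at most

$$
L^C(RR'/\delta^2)^{\beta/2}\,e^{\beta\mathcal E/4}\le L^C(RR'/\delta^2)^{\beta/4}.
$$

This proves (28). Taking $A=B$ and $A'=B'$ completes the proof. ∎

*Proof of Theorem 3.* Choose a maximal family of disjoint cells $B_j=B(z_j,R_j)$. There are at most $N$ of them. Every point of depth at least $t_0$ lies in some $3B_j$. Hence the ball $|x|<1+t_0$ can be partitioned into sets $A_j\subset L^{16}B_j$. The trace of $\gamma$ outside this ball is at most $N^{1-K}$, by Theorem 1.

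Apply Schur's test, with weights $R_j^{\Lambda/4}$, to the matrix of bounds (28). Since $\gamma$ is positive, we get

$$
\lambda_1\le L^C\max_i\sum_ja_{ij}^{\Lambda/2}+2N^{1-K},\qquad a_{ij}=\frac{R_j}{|z_i-z_j|+R_i+R_j}\le1.
$$

The cells are disjoint, so

$$
\sum_ja_{ij}^3\le C\int_\Sigma\frac{dx}{(|x-z_i|+R_i)^3}\le CL.
$$

For $\Lambda\ge6$ this bounds the sum in Schur's test by $CL$. For $\Lambda<6$, Hölder's inequality bounds it by $N^{1-\Lambda/6}(CL)^{\Lambda/6}$. This proves the upper bound for every $\lambda_k$.

For the lower bound, fix distinct points $y_1,\dots,y_k$ in $|x|<\frac12$, and let $R=L^{10}N^{-1/3}$. For $100R\le r=o(1)$, place about $(r/R)^3$ cells, and at least two, in each ball $B(y_j,r)$, separated as in Theorem 2. Let $\varphi_j$ be the normalized indicator function of their union. The kernel $\gamma$ is nonnegative, so (9) gives

$$
\langle\varphi_j,\gamma\varphi_j\rangle\ge L^{-C}(r/R)^{3-\Lambda/2},\qquad \langle\varphi_i,\gamma\varphi_j\rangle\le L^C(r/R)^3R^{\Lambda/2}\quad(i\ne j).
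$$

If $\Lambda<6$, take $r$ to be a sufficiently large negative power of $L$. If $\Lambda\ge6$, take $r=100R$. In either case the off-diagonal entries are negligible compared with the diagonal ones. The min–max principle gives the lower bound in (10). ∎

It is instructive to compare these results with other cases. The decay exponent $\Lambda/2$ is the same as on the line [6,7], and the same as that predicted in the plane [5]. The dimension enters the occupation numbers only through the size of the cloud in units of the particle spacing. Three-dimensional product wave functions with short-range pair factors do have a condensate [21]. The state (2) has none, however small $g>0$ is.

At $g=4$ the leading occupation numbers are $N^{5/6}$ up to logarithms. At this coupling, Theorem 1 is also a local law for the joint spectrum of three commuting Gaussian Hermitian matrices. In particular, it gives the almost sure convergence of their rescaled norm, which was asked about in [10].

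In summary, the three-dimensional ground state has algebraic off-diagonal order, and no condensate, at every positive coupling. For $g<84$, each fixed leading orbital holds $N^{1-\Lambda/6}$ particles up to logarithms. For $g\ge84$, no orbital holds more than a power of $\log N$. Our method does not determine the logarithmic factors, and it does not decide whether crystalline order appears at large $g$. Dimensions four and higher, where the limiting density is concentrated on a sphere [10], also remain to be treated.
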